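\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\title[Inversion Symmetry and the RUM Spectrum]{Crystal Frameworks, Inversion Symmetry and the Dimension of the RUM Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Rig}{\operatorname{Rig}}

\begin{document}

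\begin{abstract}
The least possible dimension of the rigid unit mode (RUM) spectrum is determined for centrosymmetric crystal frameworks in $\bR^d$, $d\geq 2$, in Maxwell counting equilibrium. It is given by a Radon--Hurwitz number computed from the joints and bars at the centres of inversion. In particular a parity condition is necessary and sufficient for the symmetry to force RUM surfaces. For $d=2,3$ the least dimension is found with no counting hypothesis. Sharpness rests on a synthesis theorem, by which every finitely generated module that admits the rigid motions is the flex module of a crystal framework. This also characterises the RUM spectra of Maxwell frameworks for every space group, and their determinants in the plane. In three dimensions the synthesis is carried out with corner-sharing tetrahedra, and there is an open set of centrosymmetric tetrahedral crystals whose RUM spectrum is a single point.
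\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The soft vibrations of a framework silicate are modelled by waves in which the tetrahedral units move without distortion. See Giddy et al \cite{GDPH} and the review of Dove \cite{Dove}. The phases of these rigid unit modes form a subset $\Omega$ of the torus $\bT^3$, the RUM spectrum, whose size varies greatly between materials. It consists of six planes for $\beta$-cristobalite, it includes a curved surface for HP tridymite, and it consists of curves for $\alpha$-quartz.

Wegner \cite{Weg} traced the difference to inversion symmetry. For a centrosymmetric tetrahedral crystal the determinant which defines $\Omega$ is real, up to a phase factor, and he concluded that surfaces of RUMs occur generically. Owen and Power \cite[Section 5.5]{OP} extended this to all centrosymmetric crystal frameworks in $\bR^d$ in Maxwell counting equilibrium, proving that $\Omega$ is the zero set of a single real-valued polynomial on $\bT^d$. However, a real polynomial need not change sign, and its zero set can have any dimension. So these theorems do not decide whether surfaces are present.

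We settle this question. Take the translation lattice to be $\bZ^d$ and the origin to be a centre of inversion, so that the centres are represented by the points $c\in\{0,\frac12\}^d$. Let $v_c$ be the number of joints at $c$ and let $e_c$ be the number of bars with midpoint $c$. For a Maxwell framework the numbers
\[
j(\omega)=\frac12\sum_c (dv_c+e_c)\,\omega^{2c},\qquad \omega\in\{1,-1\}^d,
\]
are integers. If $j_0$ is their greatest common divisor and $\rho$ is the Radon--Hurwitz function, with $\rho(0)=\infty$, then Theorem \ref{t:main} shows that
\[
\dim\Omega\ \geq\ \max\{0,\ d-\rho(j_0)\},
\]
and that equality is attained for every $d\geq 2$ and every admissible choice of the $v_c$ and $e_c$. Thus in three dimensions surfaces are forced precisely when $j_0$ is odd. When $j_0\equiv2\pmod 4$ curves are forced but surfaces are not, and when $4$ divides $j_0$ the spectrum may be finite. For $d=2,3$ we also remove the Maxwell hypothesis (Theorem \ref{t:rich}).

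The bound remains sharp in Wegner's class of tetrahedral crystals (Theorem \ref{t:tet}). There the answer depends only on which of the eight classes of centres carry a shared vertex. When none does, $\Omega$ can be a single point, and can remain so under all small centrosymmetric perturbations. So the expectation of surfaces can fail even for generic positions of the joints.

The examples come from a solution of the inverse problem for infinitesimal flexes. Theorem \ref{t:synth} shows that the presence of the rigid motions is the only restriction on the flex module of a crystal framework. It follows that, for each space group, every real algebraic subset of $\bT^d$ which contains the point $\one=(1,\dots,1)$ and has the evident symmetries is the RUM spectrum of a Maxwell framework (Theorem \ref{t:spectra}).

Several ingredients have precedents. The RUM dimension and the crystal polynomial were introduced by Power \cite{PowPoly}, and further spectra are computed in \cite{BKP}. The use of modules for flex spaces is due to Kastis and Power \cite{KP}. The integer $j(\omega)$ is a character count of the type found in Fowler and Guest \cite{FG} and Power \cite{PowAff}. Rigidity matrices with a real structure are studied topologically in \cite{RL,KSR}. In electronic band theory, parities at the points $\omega$ are used to detect nodal lines \cite{KWKR}, and Shiozaki, Sato and Gomi \cite{SSG} use the real $K$-theory of projective space to assign charges to inversion symmetric points. Our lower bound applies that idea to the symbol function, in the manner of Adams, Lax and Phillips \cite{ALP}. Finally, finite spring networks which support one prescribed equilibrium load were built by Camar-Eddine and Seppecher \cite{CS} and by Guevara Vasquez, Milton and Onofrei \cite{GMO}. We need a version which respects both a space group and the Maxwell count, and we prove it directly.

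Section 2 fixes terminology. In Section 3 we prove the synthesis theorem and identify the possible spectra. Section 4 determines the least RUM dimension under inversion symmetry, and Section 5 transfers the results to tetrahedral crystals.

\section{Crystal Frameworks and Flex Modules}

\subsection{The RUM spectrum.}
Let $d\geq2$ and let $G$ be a space group of $\bR^d$. We use coordinates with respect to a basis for its lattice of translations, which is thereby identified with $\bZ^d$. The inversion $x\mapsto 2c-x$ is denoted $\sigma_c$.

\begin{definition}
A \emph{$G$-crystal framework} $\C$ is a connected bar-joint framework in $\bR^d$, with a simple graph and distinct joints, which is invariant under $G$ and has finitely many orbits of joints and bars. If $F_v$ and $F_e$ represent the translation classes of joints and bars then the \emph{excess} of $\C$ is $s=|F_e|-d|F_v|$. We call $\C$ a \emph{Maxwell framework} if $s=0$.
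\end{definition}

As in \cite{OP}, bars are allowed to cross. A \emph{flex} is a velocity field $u$ on the joints with $\langle p-q,u(p)-u(q)\rangle=0$ for every bar $[p,q]$. For $z\in\bT^d$ let $\mu(z)$ be the dimension of the space of complex flexes with $u(p+k)=z^ku(p)$ for $k\in\bZ^d$. The \emph{RUM spectrum} is $\Omega(\C)=\{z:\mu(z)>0\}$. This is the real algebraic set on which the $|F_e|\times d|F_v|$ symbol function $\Phi(z)$ of \cite{OP} has a nonzero kernel, and its dimension is the \emph{RUM dimension}.

\subsection{Loads and modules.}
Let $\Lambda=\bR[G]$ be the group algebra and let $A=\bR[z_1^{\pm1},\dots,z_d^{\pm1}]$ be the subalgebra of the translations. Let $P$ be a union of finitely many $G$-orbits of points. A \emph{load} on $P$ is a finitely supported function $P\to\bR^d$, and $[a]_p$ denotes the single force $a$ at $p$. The loads form a $\Lambda$-module $L(P)$, and they act on velocity fields through the inner product.

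Let $\Rig$ be the space of infinitesimal rigid motions of $\bR^d$ and let $W$ be its dual. Restriction to $\Rig$ gives the \emph{resultant}, a homomorphism $\res:L(P)\to W$ whose kernel consists of the \emph{equilibrium loads}. It is surjective if $P$ is nonempty, because each orbit affinely spans $\bR^d$.

For a framework $\C$ with joint set $P$ let $B(\C)$ be the real vector space with the bars as a basis, and define
\[
\partial:B(\C)\to L(P),\qquad \partial[p,q]=[p-q]_p+[q-p]_q .
\]

\begin{definition}
The \emph{flex module} of $\C$ is the $\Lambda$-module $N(\C)=\coker\partial$.
\end{definition}

The flexes are the linear functionals on $N(\C)$. Dually, $N(\C)$ is the space of restrictions of loads to the flex space. In particular $N(\C)$ determines $\mu$ and $\Omega(\C)$. The symbol function is the matrix of $\partial$ over $A$, up to transposition and the convention for $z$. So for a Maxwell framework $\det\Phi$ generates the zeroth Fitting ideal of the $A$-module $N(\C)$, and is determined by $N(\C)$ up to a scalar and a monomial. Since $\res\circ\,\partial=0$, the module $W$ is a quotient of $N(\C)$.

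The modules $B(\C)$ and $L(P)$ are finite sums of modules induced from finite subgroups, and so are projective. A free orbit of bars contributes $\Lambda$ and a free orbit of joints contributes $\Lambda^d$. Also $s=\rank_AB(\C)-\rank_AL(P)$.

\section{The Synthesis of Crystal Frameworks}

\subsection{Moving a load to a single joint.}
We start from a nonempty joint set $P$ with no bars and enlarge it step by step. Call a point \emph{free} if its stabiliser is trivial and it is not yet a joint. Call a line \emph{good} if no $g\neq1$ in $G$ fixes it pointwise. All but countably many points of a good line are free. Almost every line through a given point is good, and all of them are good if the point has trivial stabiliser.

An \emph{extension} is a symmetric Henneberg move. Choose a free point $y$ and joints $p_1,\dots,p_d$ with the vectors $y-p_i$ linearly independent, and add the orbits of $y$ and of the bars $[y,p_i]$. We call these bars \emph{auxiliary}. Suppose that finitely many extensions lead to the joint set $P'$, and let $B_{\rm aux}$ be the free module spanned by the auxiliary bars. By induction $\partial$ is injective on $B_{\rm aux}$ and
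\begin{equation}\label{e:aux}
L(P')=L(P)\oplus\partial B_{\rm aux}.
\end{equation}
Write $f\sim f'$ if $f-f'\in\partial B_{\rm aux}$. This relation is $G$-invariant and preserves resultants. If $[x,y]$ is an auxiliary bar parallel to $a$ then $[a]_x\sim[a]_y$.

\begin{lem}\label{l:deliver}
Let $\cL$ be a good line and $n$ a nonzero vector parallel to it. Let $f$ be a load with the same resultant as the force $n$ acting along $\cL$. Then there is a finite sequence of extensions, the last of which adds a joint $y\in\cL$ joined only to other new joints, after which $f\sim[n]_y$.
\end{lem}

\begin{proof}
Choose affinely independent joints $p_1,\dots,p_d$. Add generic points $b_0,\dots,b_d$ in turn, joining $b_i$ to $b_0,\dots,b_{i-1}$ and to $p_1,\dots,p_{d-i}$. The $b_i$ form a simplex with all its edges, and we may assume that the hyperplane $H$ through $b_1,\dots,b_d$ does not contain $\cL$. The \emph{ground joints} are the $b_i$ together with any free points off $H$ that we add by joining them to $b_1,\dots,b_d$. They form a finite infinitesimally rigid framework, so any equilibrium load on them is equivalent to $0$. Write $f\approx f'$ if $f-f'$ is equivalent to a load on ground joints. As the resultants agree, it suffices to obtain $f\approx[n]_y$.

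Call a nonzero force \emph{admissible} if its line of action is good and does not lie in $H$. Any nonzero force at a point off $H$ with trivial stabiliser is admissible. We use two operations. In each, the ground joints can be chosen to avoid any given countable set.

\emph{Turning.} Let $[a]_x$ be admissible, let $w\notin H$ be a free point on its line of action, and let $a'$ be any vector which is not a multiple of $a$. Choose a basis $a,h_1,\dots,h_{d-1}$ with $h_1=a'-a$. Put a ground joint on each line $w+\bR h_i$, outside the orbit of $w$. Add $w$, joined to these and to $x$. Then $[a]_x\sim[a]_w$ and $[h_1]_w\approx0$, so $[a]_x\approx[a']_w$.

\emph{Merging.} Let $[a]_x$ and $[a']_{x'}$ be admissible. Choose a free point $y$ off $H$ and off both lines of action. Choose $w$ and $w'$ on the respective lines with $y-w$ and $y-w'$ independent. Turn the two forces into $[y-w]_w$ and $[y-w']_{w'}$, keeping all new joints outside the orbit of $y$. Add $y$, joined to $w$, to $w'$ and to $d-2$ ground joints in complementary directions. Then $[a]_x+[a']_{x'}\approx[2y-w-w']_y$, which is admissible.

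Every force is a sum of two admissible forces at the same joint. So repeated merging gives $f\approx[a]_x$ with $[a]_x$ admissible, and after one turn its line of action $\cL'$ differs from $\cL$. Choose free points $y\in\cL\setminus\cL'$ and $w\in\cL'\setminus\cL$, off $H$ and in different orbits. Two more turns give $[a]_x\approx[y-w]_w\approx[n]_y$.
\end{proof}

\subsection{From module to motif.}
In the next theorem $P_0$ and the points $c_i$ prescribe the joints and bars with nontrivial stabilisers. Either list may be empty.

\begin{thm}\label{t:synth}
Let $\psi:B_0\to L_0$ be a homomorphism of finitely generated projective $\Lambda$-modules such that $W$ is a quotient of $\coker\psi$. Let $P_0$ be a finite union of orbits of points, let $c_1,\dots,c_e$ be points, not necessarily distinct, with $\sigma_{c_i}\in G$, and put $B_1=\bigoplus_i\Lambda(1+\sigma_{c_i})$. Suppose that for some $a,b\geq0$
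\begin{equation}\label{e:class}
L_0\oplus B_1\oplus\Lambda^a\ \cong\ B_0\oplus L(P_0)\oplus\Lambda^b .
\end{equation}
Then there is a $G$-crystal framework $\C$ such that

(i) $N(\C)\cong\coker\psi$ and the excess is $\rank_AB_0-\rank_AL_0$,

(ii) the joints consist of $P_0$ and some free orbits,

(iii) the bars consist of some free orbits and $e$ further orbits, represented by bars with midpoints $c_1,\dots,c_e$.
\end{thm}

\begin{proof}
Adding an identity map to $\psi$ changes neither its cokernel nor the difference of ranks. Choose $B_0'$ with $B_0\oplus B_0'$ free, and add the identity map of $B_1\oplus\Lambda^a\oplus B_0'\oplus\Lambda^h$. The domain becomes the sum of $B_1$ and a free module. By \eqref{e:class} the codomain becomes the sum of $L(P_0)$ and a free module, whose rank is a multiple of $d$ for suitable $h$. So we may assume that the codomain is $X=L(P_1)$, where $P_1$ consists of $P_0$ and some free orbits. Let $\pi:X\to W$ be a surjection with $\pi\psi=0$.

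We next replace $\pi$ by the resultant, using the device behind Schanuel's lemma. Let $P$ be the union of $P_1$ and one more free orbit, so that $L(P)=X\oplus Y$ with $Y\cong\Lambda^d$. Write $\res=(r_X,r_Y)$. Since $\pi$ and $r_Y$ are surjective there are homomorphisms $\beta:Y\to X$ and $\gamma:X\to Y$ with $\pi\beta=r_Y$ and $r_Y\gamma=\pi-r_X$. Define automorphisms of $X\oplus Y$ by
\[
\alpha_1(x,y)=(x-\beta y,\,y),\qquad \alpha_2(x,y)=(x,\,y+\gamma x).
\]
Then $\res\circ\,\alpha_2=(\pi,r_Y)$ and $\res\circ\,\alpha_2\alpha_1=(\pi,0)$. Replacing $\psi$ by $\alpha_2\alpha_1(\psi\oplus{\rm id}_Y)$ we may therefore assume that $\psi$ maps $B_1\oplus\Lambda^m$ into the equilibrium loads on $P$. It remains to realise the image $\ell$ of each of the $e+m$ generators by one bar.

For a generator of $\Lambda^m$ choose a good line $\cL$, a vector $n\neq0$ parallel to it, and $f\in L(P)$ with the resultant of $n$ along $\cL$. Apply Lemma \ref{l:deliver} to $f$ and then to $f+\ell$, to obtain joints $y,y'$ on $\cL$, in different orbits and not joined to each other. The load $\partial[y,y']$ is a nonzero multiple of $[n]_{y'}-[n]_y\sim\ell$, and the orbit of the bar $[y,y']$ is free.

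For the generator $1+\sigma_c$ of a summand of $B_1$ we have $\sigma_c\ell=\ell$. Choose $\cL,n,f$ as before with $c\in\cL$. Then $\sigma_cf$ has the resultant of $-n$ along $\cL$, so the lemma applies to $f'=\frac12(f-\sigma_cf+\ell)$ and provides a joint $y\in\cL$. The load $\partial[y,\sigma_cy]$ is a nonzero multiple of
\[
(1+\sigma_c)[n]_y\ \sim\ (1+\sigma_c)f'=\ell,
\]
and the bar $[y,\sigma_cy]$ has midpoint $c$ and stabiliser $\{1,\sigma_c\}$.

Any two joints can be included among the $p_i$ of an extension. As $G$ is finitely generated, finitely many further extensions make the framework connected. Now add the orbits of the $e+m$ bars just found. Then $B(\C)\cong B_1\oplus\Lambda^m\oplus B_{\rm aux}$, and (i) follows from \eqref{e:aux}.
\end{proof}

The ring $\Lambda$ is Noetherian, so a finitely generated module has a finite free presentation, for which \eqref{e:class} holds with $P_0=\emptyset$ and $e=0$.

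\begin{cor}
A $\Lambda$-module is the flex module of a $G$-crystal framework if and only if it is finitely generated and has $W$ as a quotient.
\end{cor}

\subsection{RUM spectra and crystal polynomials.}
Let $\mathfrak m\subseteq A$ be the ideal of the point $\one$. Rigid motions are affine functions of position, and so $\mathfrak m^2W=0$.

\begin{thm}\label{t:spectra}
Let $G$ be any space group. A set $\Omega\subseteq\bT^d$ is the RUM spectrum of a Maxwell $G$-crystal framework if and only if it is real algebraic, contains $\one$, and is invariant under complex conjugation and the point group. The framework may be chosen so that $G$ acts freely on its joints and bars.
\end{thm}

\begin{proof}
Necessity is clear. Conversely, $\Omega$ is the zero set of a nonnegative trigonometric polynomial $f$. By averaging we may take $f$ to be even and invariant under the point group, so that $f$ lies in $A$ and is central in $\Lambda$. It has a zero minimum at $\one$, so $f\in\mathfrak m^2$. Let $\psi$ be multiplication by $f$ on $L(P)\cong\Lambda^d$, where $P$ is a free orbit. Then $\res\circ\,\psi=0$, and as an $A$-module $\coker\psi$ is a sum of copies of $A/fA$. Apply Theorem \ref{t:synth} with $P_0=\emptyset$ and $e=0$.
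\end{proof}

In the plane the determinants can also be listed.

\begin{thm}
A real Laurent polynomial $p(z_1,z_2)$ is equal to $\det\Phi$ for some planar Maxwell framework, up to a nonzero scalar and a monomial, if and only if $p$ and its gradient vanish at $(1,1)$.
\end{thm}

\begin{proof}
The condition says that $p\in\mathfrak m^2$. It is necessary since $\mu(\one)\geq2$. For the converse let $G=\bZ^2$, $x=z_1-1$ and $y=z_2-1$. In $L(\bZ^2)=A^2$ the loads $\ell_1=(x,0)$, $\ell_2=(0,y)$ and $\ell_3=(y,x)$ are equilibrium loads. Expanding in $y$, and using that $\bR[z_1^{\pm1}]$ is a principal ideal domain, we can write
\[
p=g\,(p_1x^2+p_2xy)+p_3y^2,\qquad \alpha p_1+\beta p_2=1,
\]
with $g,p_1,p_2,\alpha,\beta\in\bR[z_1^{\pm1}]$ and $p_3\in A$. The matrix with rows $g\ell_1+p_3(\beta\ell_3-\alpha\ell_2)$ and $p_1\ell_3+p_2\ell_2$ has determinant $p$, and Theorem \ref{t:synth} applies to it.
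\end{proof}

\section{Inversion Symmetry and the RUM Dimension}

\subsection{Occupancy and the real symbol function.}
In this section $G$ is generated by $\bZ^d$ and $\sigma_0$, and we call a $G$-crystal framework \emph{centrosymmetric}. The letter $c$ ranges over $\{0,\frac12\}^d$ and $\omega$ over $\{1,-1\}^d$.

\begin{definition}
An \emph{occupancy} is a family of integers $v_c\in\{0,1\}$ and $e_c\geq0$. Its \emph{trace} is the function
\[
t(\omega)=\sum_c(dv_c+e_c)\,\omega^{2c}.
\]
A centrosymmetric framework has this occupancy if it has $v_c$ joints at $c$ and $e_c$ bars with midpoint $c$, for each $c$.
\end{definition}

The remaining translation classes are paired by $\sigma_0$, so $t(\omega)\equiv s\pmod2$.

For a sign $\epsilon$ let $\Lambda_c^\epsilon$ be the module $z^cA$, on which $\sigma_0$ acts by $f(z)\mapsto\epsilon f(z^{-1})$. It is isomorphic to $\Lambda(1+\epsilon\sigma_c)$, and so $\Lambda_c^+\oplus\Lambda_c^-\cong\Lambda$. Apart from free summands, $B(\C)$ consists of $e_c$ copies of each $\Lambda_c^+$ and $L(P)$ consists of $dv_c$ copies of each $\Lambda_c^-$.

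A homomorphism $\Lambda_c^\epsilon\to\Lambda_{c'}^{\epsilon'}$ is multiplication by an element $g\in z^{c+c'}A$ with $g(z^{-1})=\epsilon\epsilon'g(z)$. For $z=e^{i\theta}$ the function $g$ is real if $\epsilon\epsilon'=1$ and is purely imaginary otherwise. Thus the matrix of a homomorphism between sums of these modules becomes real when its rows and columns of sign $-$ are multiplied by $i$. The resulting matrices are exactly the following ones, where rows correspond to summands of the domain.

\begin{definition}
A \emph{labelled matrix} $M(\theta)$, $\theta\in\bR^d$, has a label $(c,\epsilon)$ on each row and column. The entry for the labels $(c,\epsilon)$ and $(c',\epsilon')$ is a real trigonometric polynomial with frequencies in $c+c'+\bZ^d$, which is even if $\epsilon\epsilon'=1$ and odd otherwise. We put
\[
t_M(\omega)=\sum_{\rm rows}\epsilon\,\omega^{2c}-\sum_{\rm columns}\epsilon\,\omega^{2c},\qquad Z(M)=\{e^{i\theta}:\ker M(\theta)\neq0\}.
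\]
\end{definition}

In particular $\partial$ gives a labelled matrix $M$ with $t_M=t$ and $\dim\ker M(\theta)=\mu(e^{i\theta})$. For $s=0$ its determinant is real, which recovers the theorems of Wegner and of Owen and Power. Conversely we have the following. Let $\Delta=\sum_l(2-z_l-z_l^{-1})$.

\begin{prop}\label{p:real}
Let $M$ be an $m\times n$ labelled matrix, possibly empty, such that $t_M$ is the trace of a given occupancy. Then there is a centrosymmetric framework with this occupancy, with excess $m-n$, and with RUM spectrum $Z(M)\cup\{\one\}$. If $M$ is empty then its flex module is $(A/\Delta A)^d$ as an $A$-module.
\end{prop}

\begin{proof}
Let $\psi$ be the direct sum of the homomorphism given by $M$ and multiplication by $\Delta$ on $L(\bZ^d)\cong(\Lambda_0^-)^d$. Since $\Delta\in\mathfrak m^2$, the module $W$ is a quotient of $\coker\psi$. Let $P_0$ be the union of the orbits $c+\bZ^d$ with $v_c=1$, and list each $c$ with multiplicity $e_c$ to define $B_1$. The functions $\omega^{2c}$ are linearly independent. So the equation $t_M=t$ says that, for each $c$, the number of summands $\Lambda_c^+$ minus the number of summands $\Lambda_c^-$ is the same for $L_0\oplus B_1$ as for $B_0\oplus L(P_0)$. Since $\Lambda_c^+\oplus\Lambda_c^-\cong\Lambda$ this gives \eqref{e:class}, and Theorem \ref{t:synth} applies. On $\bT^d$ the function $\Delta$ vanishes only at $\one$.
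\end{proof}

\subsection{A local obstruction.}
If $j$ is an odd multiple of $2^{4a+b}$, with $0\leq b\leq3$, its Radon--Hurwitz number is $\rho(j)=8a+2^b$. Thus $\rho(1)=1$, $\rho(2)=2$ and $\rho(4)=4$. We put $\rho(0)=\infty$. A \emph{Hurwitz family} is a list of real $N\times N$ matrices $\gamma_1,\dots,\gamma_k$ with $\gamma_i^T\gamma_l+\gamma_l^T\gamma_i=2\delta_{il}I$. For such a family $\sum x_i\gamma_i$ is $|x|$ times an orthogonal matrix. We use two classical theorems.

\smallskip
(H) (Hurwitz and Radon; see \cite{ALP,ABS}.) A Hurwitz family of $k$ matrices of size $N$ exists if and only if $k\leq\rho(N)$.

(A) (Adams \cite[Theorem 7.4]{Adams}.) Let $\xi$ be the tautological line bundle on $\bR\bP^{k-1}$. Then $j([\xi]-1)=0$ in $KO(\bR\bP^{k-1})$ if and only if $k\leq\rho(j)$.
\smallskip

\begin{lem}\label{l:local}
Let $\C$ be centrosymmetric with excess $s\geq0$, fix $\omega$, and put $\nu=(s-t(\omega))/2$.

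(i) If $s=0$ then $\mu(\omega)\geq|\nu|$.

(ii) Let $1\leq k\leq d$, and suppose that $\Omega(\C)$ meets some neighbourhood of $\omega$ in a set of dimension at most $d-k$. Then there is a real vector bundle $\eta$ of rank $s$ on $\bR\bP^{k-1}$ with $[\eta]-s=\nu([\xi]-1)$.
\end{lem}

\begin{proof}
Let $M$ be the labelled matrix of $\C$ and write $\omega=e^{i\theta_0}$, with $\theta_0\in\pi\bZ^d$. Let $D$ and $D'$ be the diagonal matrices with entries $\epsilon\,\omega^{2c}$, for the rows and columns respectively. The parities and frequencies of the entries give
\begin{equation}\label{e:sym}
M(\theta_0-\theta)=D\,M(\theta_0+\theta)\,D'.
\end{equation}
Let $b_\pm$ and $a_\pm$ be the multiplicities of $\pm1$ in $D$ and $D'$. Then $b_--a_-=\nu$ and $b_+-a_+=s-\nu$. The matrix $M(\theta_0)$ maps each eigenspace of $D'$ into the corresponding eigenspace of $D$, which proves (i).

For (ii) use the coordinates $\tau_l=\tan(\theta_l/2)$ for the point $\theta_0+\theta$. In a small punctured ball about $\tau=0$ the spectrum is a semialgebraic set $S$ of dimension at most $d-k$. The $k$-dimensional linear subspaces $V$ through a given nonzero point form a set of codimension $d-k$ in the Grassmannian. So the set of pairs $(\tau,V)$ with $\tau\in S\cap V$ has dimension at most that of the Grassmannian, and $S\cap V$ is finite for some $V$. Thus $M$ is injective on a small sphere in $V$ centred at $0$. By \eqref{e:sym} it descends to an injective bundle map
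\[
\bR^{a_+}\oplus\xi^{\oplus a_-}\to\bR^{b_+}\oplus\xi^{\oplus b_-}
\]
over $\bR\bP^{k-1}$. Let $\eta$ be its cokernel.
\end{proof}

\subsection{Matrices with small singular sets.}
We now show that there is no further global obstruction, using Clifford multiplication as in \cite{ABS}.

\begin{lem}\label{l:cliff}
Let $j(\omega)=\frac12\sum_c\chi_c\,\omega^{2c}$, with $\chi_c\in\bZ$, and suppose that every value of $j$ is an integer multiple of $2^r$, where $r\geq0$. Then there is a square labelled matrix $M$ with $t_M=2j$ and $\dim Z(M)\leq d-k$, where $k=\min\{d,\rho(2^r)\}$.
\end{lem}

\begin{proof}
For $S\subseteq\{1,\dots,d\}$ let $b_S(\omega)=\prod_{l\in S}(1+\omega_l)/2$. Substituting $\omega_l=2b_{\{l\}}-1$ gives $j=\sum_Sa_Sb_S$, where $2^{|S|-1}$ divides $a_S$ if $S\neq\emptyset$. By M\"obius inversion each $a_S$ is an integer combination of values of $j$. So $a_S$ is a multiple of $N=2^{\max\{r,|S|-1\}}$. Direct sums add the functions $t_M$, and transposition changes the sign of $t_M$ without changing $Z(M)$. It therefore suffices to treat $j=Nb_S$. Note that $k\leq\rho(N)$.

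If $S=\emptyset$ take $M=\sum_{l\leq k}\gamma_l\sin\theta_l$, for a Hurwitz family of size $N$, with rows labelled $(0,+)$ and columns labelled $(0,-)$.

Otherwise assume that $S=\{1,\dots,m\}$. Give the basis vector $e_T$, $T\subseteq S$, of the exterior algebra of $\bR^m$ the label $(\frac12 1_T,(-1)^{|T|})$. The sum of exterior and interior multiplication by the $l$th basis vector of $\bR^m$ sends $e_T$ to $\pm e_{T\triangle\{l\}}$. Viewed as maps from the odd part to the even part these operators form a Hurwitz family. Taking $N/2^{m-1}$ copies we obtain a Hurwitz family $\gamma_1,\dots,\gamma_m$ of size $N$, and
\[
M_0=\sum_{l\leq m}x_l\gamma_l,\qquad x_l=\sin(\theta_l/2),
\]
is a labelled matrix with $t_{M_0}=2^{1-m}N\prod_{l\leq m}(1+\omega_l)=2Nb_S$. Also $\dim Z(M_0)=d-m$, so we are done if $m\geq k$.

Let $m<k$. We claim that $\gamma_1,\dots,\gamma_m$ extends to a Hurwitz family with $k$ members. By (H) there is some such family $\gamma_1',\dots,\gamma_k'$ of size $N$. Put $J_l=\gamma_1^T\gamma_l$ and $J_l'=\gamma_1'^{\,T}\gamma_l'$ for $l\geq2$. Each of the lists $J_2,\dots,J_m$ and $J_2',\dots,J_m'$ consists of anticommuting orthogonal matrices with square $-I$, and so they define two representations of one finite group. A nonempty product of distinct $J_l$ permutes the basis vectors, up to sign, without fixing any, and so has trace zero. The corresponding product of the $J_l'$ also has trace zero, since it anticommutes with one of its factors if its length is even and with $J_{m+1}'$ if its length is odd. The characters agree, so there is an orthogonal matrix $O$ with $OJ_l'O^T=J_l$ for $2\leq l\leq m$. Setting $\gamma_l=\gamma_1OJ_l'O^T$ for $m<l\leq k$ proves the claim.

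For $l>m$ form $\tilde\gamma_l(\theta)$ by multiplying each entry of $\gamma_l$ in a position $(e_T,e_{T'})$ by $\prod_{i\in T\triangle T'}\cos(\theta_i/2)$. Then
\[
M=M_0+\delta\sum_{m<l\leq k}y_l\,\tilde\gamma_l(\theta),\qquad y_l=\sin\theta_l,
\]
is a labelled matrix with the same labels as $M_0$. On $[-\pi,\pi]^d$ we have $0\leq1-\cos(\theta_i/2)\leq|x_i|$. Hence, for a constant $C$, the matrix $M$ is within $C\delta|x|$ in norm of $\sum x_l\gamma_l+\delta\sum y_l\gamma_l$, all of whose singular values equal $(|x|^2+\delta^2|y|^2)^{1/2}$. For $0<\delta<1/C$ it follows that $M$ is invertible unless $x=0$ and $y=0$. Thus $\dim Z(M)=d-k$.
\end{proof}

\subsection{The least RUM dimension.}

\begin{thm}\label{t:main}
Let $d\geq2$ and fix an occupancy with $t(\one)$ even. Put $j=t/2$, and let $j_0$ be the greatest common divisor of the integers $j(\omega)$.

(i) Let $\C$ be a centrosymmetric Maxwell framework with this occupancy. If $j(\omega)\neq0$ then $\mu(\omega)\geq|j(\omega)|$, and the local dimension of $\Omega(\C)$ at $\omega$ is at least $d-\rho(j(\omega))$.

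(ii) Such frameworks exist, and the least of their RUM dimensions is
\[
\max\{0,\ d-\rho(j_0)\}.
\]
In particular they all have RUM dimension at least $d-1$ if and only if some $j(\omega)$ is odd.
\end{thm}

\begin{proof}
The bound for $\mu$ is Lemma \ref{l:local}(i). If the local dimension were less than $d-\rho(j(\omega))$ then Lemma \ref{l:local}(ii) would apply with $k=\rho(j(\omega))+1$ and $s=0$. This gives $j(\omega)([\xi]-1)=0$ on $\bR\bP^{k-1}$, contrary to (A).

Since $\rho(j_0)=\min_\omega\rho(j(\omega))$, the lower bound in (ii) follows. To attain it when $j_0\neq0$, apply Proposition \ref{p:real} to the matrix of Lemma \ref{l:cliff}, with $2^r$ the largest power of $2$ dividing $j_0$. When $j_0=0$ apply it to the empty matrix.
\end{proof}

If $s<0$ then $\Omega(\C)=\bT^d$. The next theorem therefore completes the determination of the least RUM dimension for $d=2,3$, for every excess and every occupancy.

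\begin{thm}\label{t:rich}
Let $s\geq1$ and fix an occupancy with $t(\one)\equiv s\pmod2$. There is a centrosymmetric framework with this occupancy and excess whose RUM dimension is at most $\max\{0,d-s-1\}$. For $d=3$ and $s=1$ the least RUM dimension is $1$ if $t(\omega)\equiv\pm3\pmod8$ for some $\omega$, and is $0$ otherwise.
\end{thm}

\begin{proof}
Take $e_c$ rows labelled $(c,+)$ and $dv_c$ columns labelled $(c,-)$, for each $c$. Add pairs of rows or columns labelled $(0,+),(0,-)$ until the rows outnumber the columns by $s$. Consider the finite-dimensional space of matrices with these labels whose frequencies lie in $[-2,2]^d$. If $\theta_l\notin\pi\bZ$ then $\cos\langle\kappa,\theta\rangle$ cannot vanish for two frequencies $\kappa$ which differ by the $l$th basis vector, and neither can $\sin\langle\kappa,\theta\rangle$. So evaluation at any $\theta\notin\pi\bZ^d$ maps this space onto the space of all real matrices of the given size, in which the noninjective matrices have codimension $s+1$. By a dimension count, for generic $M$ the set $Z(M)\setminus\{1,-1\}^d$ is empty or has dimension at most $d-s-1$. Now apply Proposition \ref{p:real}.

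Let $d=3$ and $s=1$. If the spectrum is finite then Lemma \ref{l:local}, with $k=3$, gives a line bundle $\eta$ on $\bR\bP^2$ with total Stiefel--Whitney class $(1+w_1(\xi))^\nu$. Since $w_2(\eta)=0$ we have $\nu\equiv0,1\pmod4$, that is, $t(\omega)\equiv\pm1\pmod 8$.

Conversely suppose that this holds for every $\omega$. Define $c_0$ by $2c_0\equiv\sum_c(3v_c+e_c)2c\pmod2$ and the sign $\epsilon$ by $\epsilon\equiv t(\one)\pmod4$. Since $t(\one)-t(\omega)$ is twice the sum of the $3v_c+e_c$ with $\omega^{2c}=-1$, we have $t(\omega)\equiv\epsilon\,\omega^{2c_0}$ modulo $4$, and hence modulo $8$. Lemma \ref{l:cliff}, with $r=2$, gives a square matrix $M$ with $t_M=t-\epsilon\,\omega^{2c_0}$ and $Z(M)$ finite. Append a zero row labelled $(c_0,\epsilon)$ and apply Proposition \ref{p:real}.
\end{proof}

\subsection{Stability.}
Say that the centres are \emph{vacant} if all $v_c$ and $e_c$ are zero. Frameworks satisfying the hypotheses of the next theorem exist for all $d\geq 2$, by Proposition \ref{p:real}.

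\begin{thm}\label{t:stable}
Let $\C$ be a centrosymmetric Maxwell framework with vacant centres and with $N(\C)\cong(A/\Delta A)^d$ as an $A$-module. Then every sufficiently small periodic centrosymmetric perturbation of $\C$ has RUM spectrum $\{\one\}$.
\end{thm}

\begin{proof}
All labels may be taken to be $(0,\pm)$. The labelled matrix $M$ then has four square blocks $M_{\pm\pm}$, with the diagonal blocks even and the others odd, and its coefficients depend continuously on the placement. For every placement the translations give a $d$-dimensional subspace of $\ker M_{--}(0)$. For $\C$ itself $\mu(\one)=d$, so $M_{++}(0)$ is invertible, and this persists for nearby placements. For these, and for small $\theta$,
\[
\det M=\det M_{++}\,\det\big(M_{--}-M_{-+}M_{++}^{-1}M_{+-}\big).
\]
The matrix in brackets is even in $\theta$, and its kernel at $0$ has dimension at least $d$. In a suitable basis $d$ of its columns are therefore $O(|\theta|^2)$, and so $\det M=O(|\theta|^{2d})$.

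For $\C$ the function $|\det M|$ is a positive multiple of $\Delta^d$, so the Taylor term of degree $2d$ is definite. For nearby placements it remains definite, the lower terms vanish, and the remainder is uniformly $O(|\theta|^{2d+1})$. Thus $\one$ is the only zero in a fixed neighbourhood of $\one$. By compactness there are no zeros elsewhere once the perturbation is small enough.
\end{proof}

\section{Tetrahedral Crystals}

From now on $d=3$ and $G$ is again an arbitrary space group.

\begin{definition}
A \emph{tetrahedral crystal} is a $G$-crystal framework whose bars are the edges of a $G$-invariant family of nondegenerate tetrahedra, such that each joint is a vertex of exactly two tetrahedra and no two tetrahedra share more than one vertex.
\end{definition}

These are Maxwell frameworks. We do not require the tetrahedra to be regular or to have disjoint interiors. Extensions are not available in this class, and a different construction is needed.

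\subsection{Clusters with a prescribed response.}
For a finite set $Q$ of points let $V(Q)$ be the space of velocity fields on $Q$. If $Q$ is not collinear we regard $\Rig$ as a subspace of $V(Q)$. We write $[n]_p$ also for the field equal to $n$ at $p$ and zero elsewhere.

A \emph{cluster} with boundary $Q$ is a finite family of bodies, each with four vertices. Each point of $Q$ is a vertex of one body, and each of the other, \emph{inner}, vertices belongs to two bodies. For the moment we allow vertices to coincide in position and bodies to be flat. A \emph{motion} assigns an element of $\Rig$ to each body so that the velocities agree at each inner vertex. If $|Q|=2k$ then the unknowns outnumber the equations by $3k$. The cluster is \emph{regular} if the space of motions has dimension $3k$ and maps injectively to $V(Q)$, and the image is then its \emph{response}. Regularity is an open condition on the positions of the vertices, and the response depends smoothly on them.

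\begin{lem}\label{l:cluster}
Let $Q$ consist of $2k\geq6$ points which affinely span $\bR^3$, no three being collinear. Let $\Rig\subseteq X\subseteq V(Q)$, with $\dim X=3k$. Then there is a connected regular cluster with boundary $Q$ and response $X$ such that

(i) the bodies are nondegenerate tetrahedra, each has at most one vertex in $Q$, and no two share more than one vertex,

(ii) the inner vertices lie in distinct free $G$-orbits which do not meet $Q$.
\end{lem}

\begin{proof}
\emph{Step 1: links.} A \emph{link} consists of three bodies, each pair of which shares one vertex, these three vertices being noncollinear. Body $i$ contains an edge $H_i$ of this triangle, an input vertex $p_i$ and an output vertex $p_i'$. Any motion is rigid on the triangle. So the motions are the sums of a common rigid motion and of multiples of the rotations $R_i$ of body $i$ about $H_i$. We use only links for which the motions map bijectively both to the input velocities and to the output velocities. Such a link has an invertible \emph{transfer map} which preserves rigid motions.

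Think of the points of $Q$ as the ends of $2k$ wires. Attach links one after another, each to the current ends of three wires. If the final ends are again at the positions $Q$ we have a \emph{loop}, whose transfer map lies in
\[
\mathcal H=\{T\in GL(V(Q)):T|_{\Rig}={\rm id}\}.
\]
Loops can be concatenated and reversed, so their transfer maps form a subgroup of $\mathcal H$. The Lie algebra $\mathfrak h$ of $\mathcal H$ is spanned by the maps $v\otimes\ell:u\mapsto\ell(u)v$, where $v\in V(Q)$ and $\ell$ is an equilibrium load on $Q$.

\emph{Step 2: rank one loops.} Let $p_1,p_2,p_3\in Q$. Let $\ell=\sum_i[f_i]_{p_i}$ be a combination of the three bar loads of this triangle with nonzero coefficients. Choose independent vectors $n_2\perp f_2$ and $n_3\perp f_3$, neither of them normal to the triangle. The equilibrium loads on the triangle which annihilate $[n_2]_{p_2}$ and $[n_3]_{p_3}$ are then the multiples of $\ell$. Choose $n_1$ independent of $n_2,n_3$ with $\langle n_1,f_1\rangle=1$. Then the three fields $[n_i]_{p_i}$ span a complement of $\Rig$ in $V(\{p_1,p_2,p_3\})$.

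Let $\Pi_i$ be the plane through $p_i$ with normal $n_i$. A generic plane cuts $\Pi_1,\Pi_2,\Pi_3$ in the lines $H_1,H_2,H_3$ of a triangle, with $p_i\notin H_i$. Form the link on this triangle with inputs $p_1,p_2,p_3$ and outputs $p_1',p_2,p_3$, where $p_1'\in\Pi_1$ is near $p_1$. On $\Pi_i$ we have $R_i(x)=\delta_i(x)n_i$, where $\delta_i$ is an affine function with zero set $H_i$. So the transfer map fixes $[n_2]_{p_2}$ and $[n_3]_{p_3}$ and sends $\delta_1(p_1)[n_1]_{p_1}$ to $\delta_1(p_1')[n_1]_{p_1'}$. Return to $p_1,p_2,p_3$ by a link made from a second generic plane, with functions $\tilde\delta_i$. The resulting loop has transfer map
\[
I+(\lambda-1)\,[n_1]_{p_1}\otimes\ell,\qquad \lambda=\frac{\delta_1(p_1')\,\tilde\delta_1(p_1)}{\delta_1(p_1)\,\tilde\delta_1(p_1')}.
\]
At $p_1'=p_1$ we have $\lambda=1$, and $\lambda$ has nonzero derivative there because $\delta_1$ and $\tilde\delta_1$ are not proportional.

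The maps $[n_1]_{p_1}\otimes\ell$ obtained in this way span $\mathfrak h$, since bar loads span the equilibrium loads on $Q$. Concatenate such loops, with $p_1'=p_1$, for a basis of $\mathfrak h$. This gives a loop $K$ which meets every wire and has transfer map $I$. As a function of the positions of the internal vertices of $K$ (those other than the two ends of each wire), its transfer map is a submersion to $\mathcal H$. It follows that every element of the identity component $\mathcal H^0$ is the transfer map of a loop.

\emph{Step 3: the response.} Form a chain of $k-1$ bodies with boundary $Q$, in which consecutive bodies share a generic inner vertex. The two end bodies have three boundary vertices and the others have two. The motions form a space of dimension $6+3(k-2)=3k$. A motion which vanishes on $Q$ vanishes on the first body, and then on each body in turn. So the chain is regular, with some response $X^*$.

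The group $\mathcal H^0$ acts transitively on the Grassmannian of $3k$-dimensional subspaces containing $\Rig$. Choose a loop whose transfer map takes $X^*$ to $X$. Attach it to the chain, and follow it by five copies of $K$. This gives a connected regular cluster with response $X$, which satisfies the combinatorial conditions in (i).

\emph{Step 4: general position.} Now let all the inner vertices vary in a small neighbourhood. The response is a submersion to the Grassmannian as a function of the internal vertices of any one copy of $K$. So the positions with response $X$ form a manifold $\mathcal M$. Given any four inner vertices, some copy of $K$ has none of them as an internal vertex, and so the projection of $\mathcal M$ to their positions is a submersion. The remaining conditions in (i) and (ii) are countably many, and each fails only within the zero set of a nonzero polynomial in the positions of at most four inner vertices. These sets are nowhere dense in $\mathcal M$, and Baire's theorem completes the proof.
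\end{proof}

\subsection{From bar-joint frameworks to tetrahedra.}

\begin{thm}\label{t:convert}
Let $\C$ be a Maxwell $G$-crystal framework in $\bR^3$. Suppose that $G$ acts freely on the bars, and that the stabiliser of each joint is trivial or is generated by an inversion. Then there is a tetrahedral crystal $\C'$ for $G$ with $N(\C')\cong N(\C)$, and with the same joints of nontrivial stabiliser.
\end{thm}

\begin{proof}
After some extensions we may assume that there are $n\geq3$ orbits of joints. Choose a set $F$ of representatives, no three collinear, and let $F_0\subseteq F$ consist of the $n_0$ points with nontrivial stabiliser. By the Maxwell count there are $3n-3n_0/2$ orbits of bars. Choose pairwise disjoint representatives for these, far from $F$. Then we can choose distinct elements $g_1,\dots,g_m$ which generate $G$, none of them fixing a point of $F$, such that every end of a representative bar lies in some $g_iF$.

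For a velocity field $u$ on $\C$ and $g\in G$ put $y_g=(g^{-1}u)|_F$. This identifies the velocity fields with the families $(y_g)$ in $V(F)$ such that $y_{g\sigma_c}(c)=-y_g(c)$ for $c\in F_0$. The representative bars define a surjective linear map $\ell:V(F)^m\to\bR^{3n-3n_0/2}$, and $u$ is a flex if and only if
\begin{equation}\label{e:rec}
\ell(y_{gg_1},\dots,y_{gg_m})=0\qquad\text{for all }g\in G.
\end{equation}

Choose generic $n$-point sets $Q_1,\dots,Q_m$, and isomorphisms $\alpha_i:V(F)\to V(Q_i)$ with $\alpha_i(U|_F)=U|_{Q_i}$ for $U\in\Rig$. Put
\[
Q=F_0\cup\bigcup_i(Q_i\cup g_iQ_i),\qquad 2k=|Q|=2mn+n_0 .
\]
This set affinely spans $\bR^3$, and no three of its points are collinear. Indeed the only triples needing comment are $q,g_iq,c$ with $c\in F_0$, and these are collinear for all $q$ only if $g_i$ fixes $c$.

Let $X$ be the space of those $w\in V(Q)$ for which there is $y\in V(F)$ with
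\[
w|_{Q_i}=\alpha_iy\ \ (1\leq i\leq m),\qquad w|_{F_0}=y|_{F_0},\qquad \ell(y^1,\dots,y^m)=0,
\]
where $y^i=\alpha_i^{-1}\big((g_i^{-1}w)|_{Q_i}\big)$. Then $X$ contains $\Rig$ and
\[
\dim X=3n+3mn-(3n-3n_0/2)=3k.
\]
Let $\C'$ be the union of the $G$-images of the cluster which Lemma \ref{l:cluster} provides for $Q$ and $X$. A point of $Q_i$ belongs to just the images under $1$ and $g_i^{-1}$, and a point $c\in F_0$ to just the images under $1$ and $\sigma_c$. Together with (i) and (ii) of the lemma this shows that $\C'$ is a tetrahedral crystal. It is connected because the $g_i$ generate $G$.

The flexes of $\C'$ correspond bijectively to the fields $w$ on $GQ$ with $(g^{-1}w)|_Q\in X$ for all $g$. For such a field the vector $y_g=\alpha_i^{-1}\big((g^{-1}w)|_{Q_i}\big)$ is independent of $i$, it agrees with $g^{-1}w$ on $F_0$, and \eqref{e:rec} holds. So $(y_g)$ is a flex of $\C$. Conversely these formulas define $w$ from any flex of $\C$. We thus have an equivariant linear bijection between the flex spaces, and in both directions each velocity depends on only finitely many velocities of the other framework. Its transpose is an isomorphism of the flex modules.
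\end{proof}

\subsection{RUM surfaces in tetrahedral crystals.}
Let $G$ be as in Section 4. No edge of a tetrahedral crystal has its midpoint at a centre of inversion, since otherwise a tetrahedron would be centrally symmetric or two tetrahedra would share that edge. So the occupancy is given by the set $O\subseteq(\bZ/2)^3$ of those $2c$ for which $c$ is a joint, and $|O|$ is even.

\begin{thm}\label{t:tet}
Every set $O\subseteq(\bZ/2)^3$ of even size occurs for a centrosymmetric tetrahedral crystal, and the least RUM dimension of such a crystal is

(i) $2$, if $|O|$ is $2$ or $6$, or if $O$ consists of four affinely independent points,

(ii) $1$, if $O$ is an affine plane of $(\bZ/2)^3$,

(iii) $0$, if $|O|$ is $0$ or $8$.

\noindent For $O=\emptyset$ every real algebraic subset of $\bT^3$ which contains $\one$ and is closed under conjugation occurs as the RUM spectrum. Moreover there is a centrosymmetric tetrahedral crystal all of whose sufficiently small periodic centrosymmetric perturbations have RUM spectrum $\{\one\}$.
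\end{thm}

\begin{proof}
We have $j(\omega)=\frac32\sum_{a\in O}\omega^a$. The greatest common divisor $j_0$ is odd in case (i), is $6$ in case (ii), and is $0$ or $12$ in case (iii). Theorem \ref{t:main} gives the lower bounds, and gives bar-joint frameworks attaining them with all $e_c=0$. Theorem \ref{t:convert} turns these into tetrahedral crystals with the same spectra. The last two assertions follow in the same way from Theorems \ref{t:spectra} and \ref{t:stable}.
\end{proof}

The two centrosymmetric crystals computed by Wegner fall under (i). For $\beta$-cristobalite, the kagome net of \cite{OP}, the set $O$ consists of $0$ and the three basis vectors, and for HP tridymite $|O|=6$. Their spectra therefore retain dimension at least $2$ under every periodic distortion which preserves the inversion symmetry.

\begin{rem}
The lower bounds above hold in any subclass of frameworks, but our extremal examples are large, with irregular tetrahedra that may overlap. We do not know whether (ii) and (iii) can be attained by regular tetrahedra with disjoint interiors. Also, for $d\geq4$ and $s\geq1$ we have only the bounds of Lemma \ref{l:local} and Theorem \ref{t:rich}, and we have not determined the least RUM dimension in general.
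\end{rem}

\end{document}
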